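\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{generic}{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\oB}{\overline{B}}
\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\whm}{\widehat{m}}
\newcommand{\signs}{\{+,-\}^{\N}}
\newcommand{\chicrit}{\chi_{\operatorname{crit}}}
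\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\partn}[1]{\smallskip\noindent\textbf{#1.}}
\renewcommand{\=}{\coloneqq}

\begin{document}

\title[A short proof of sensitive dependence]{A short proof of the sensitive dependence of geometric Gibbs states at positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coronel and Rivera-Letelier found analytic families of quadratic-like maps in which an arbitrarily small change of parameter makes the geometric Gibbs states diverge at a positive temperature.
We give a short self-contained proof of their theorems, for real and for complex maps.
The maps are treated as perturbations of the Chebyshev polynomial, so no puzzles are needed, and a lacunary critical itinerary reduces the study of the postcritical series to three inequalities.
The proof also yields a faster rate of concentration of the Gibbs states.
\end{abstract}

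\maketitle

\section{Introduction}
A basic question in the thermodynamic formalism is how Gibbs states move when the temperature changes.
For a mixing expanding map and a H\"older potential they move continuously~\cite{Bow75}, so they can only diverge as the temperature goes to zero.
Examples of divergence at zero temperature are given in~\cite{CH10,CR17,vER07}.

For the geometric potential of a map with a critical point, Gibbs states can cease to exist at a positive temperature~\cite{CR13,CR15}.
Coronel and Rivera-Letelier showed in~\cite{CR19} that they can also diverge as this temperature is approached, which answered a question of van Enter and Ruszel.
Their proof builds on the Yoccoz puzzle estimates of~\cite{CR13,CR17}, and on a delicate analysis of several series in two variables.
The purpose of this article is to prove the same results directly.

We start with the definitions.
A \emph{quadratic-like map} is a proper holomorphic map $f\colon U\to U'$ of degree~$2$ between topological disks, with $U$ compactly contained in~$U'$~\cite{DH85}.
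We always place its critical point at~$0$.
Let $K(f)$ be the set of points whose orbit stays in~$U$, and $J(f)\=\partial K(f)$ the Julia set.
The map is \emph{real} if it commutes with complex conjugation.
For the real maps considered here, the interval~$I(f)$ with end points $f(0)$ and~$f^2(0)$ is invariant and $f$ is topologically exact on it.
Let $X$ be $J(f)$ or~$I(f)$.
For an invariant probability measure~$\mu$ on~$X$ and $t>0$, put
\[ F_t(\mu)\=h_\mu(f)-t\int\log|Df|\dd\mu \quad\text{and}\quad P^X(t)\=\sup_\mu F_t(\mu). \]
A measure attaining the supremum is an \emph{equilibrium state}, or \emph{geometric Gibbs state}, at inverse temperature~$t$.

\begin{defi}
A continuous family $(f_\lambda)_{\lambda\in\Lambda}$ has \emph{sensitive dependence of positive-temperature geometric Gibbs states at~$\lambda_0$}, if there is $t_{*,0}>0$ as follows.
Whenever $(\delta_\ell)_{\ell\in\N}$ is a sequence of positive numbers increasing to~$1$, there are pairs $(\lambda,t_*)$ arbitrarily close to $(\lambda_0,t_{*,0})$ such that $f_\lambda|_X$ has a unique equilibrium state~$\rho_t$ for each $t$ in~$(0,t_*)$, and $(\rho_{t_*\delta_\ell})_{\ell\in\N}$ diverges in the weak* topology.
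\end{defi}

The main results are Theorems~\ref{t:A} and~\ref{t:B} in~\S\ref{ss:statements}, which contain the theorems with the same names in~\cite{CR19}.
They have the following consequence.

\begin{generic}[Sensitive Dependence at Positive Temperature]
There are a disk $\Lambda_0$ centered at~$0$, a holomorphic family of quadratic-like maps $(f_\lambda)_{\lambda\in\Lambda_0}$ that are real for real~$\lambda$, and a nonempty compact set $\Lambda\subset\Lambda_0\cap\R$, such that $(f_\lambda)_{\lambda\in\Lambda}$ has sensitive dependence of positive-temperature geometric Gibbs states at every parameter of~$\Lambda$.
This holds both for $X=I(f_\lambda)$ and for $X=J(f_\lambda)$.
\end{generic}

The same happens in an open set of 2-parameter families, see Remark~\ref{r:robust}.
We also recover the description of the phase transition.
Put $\chicrit(f)\=\liminf_{j\to\infty}\frac1j\log|Df^j(f(0))|$.

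\begin{generic}[High-Order Phase Transitions Theorem]
For the family above there are positive constants $t_*$, $A^\pm$, and~$B^\pm$, such that for $\lambda$ in~$\Lambda$ and both choices of~$X$, the function $\delta(t)\=P^X(t)+t\chicrit(f_\lambda)/2$ vanishes on $[t_*,+\infty)$, and for $t<t_*$ close to~$t_*$ satisfies
\[ 2^{-\left(A^-/\sqrt{t_*-t}+B^-\right)^3}\le\delta(t)\le 2^{-\left(A^+/\sqrt{t_*-t}-B^+\right)^3}. \]
\end{generic}

So $P^X$ is not real analytic at~$t_*$, although $\delta$ and, by convexity, its one-sided derivatives vanish there to infinite order.
This is the regularity that these inequalities provide; we make no claim about the continuity of the second derivative.

Two ideas shorten the proof.
First, all the maps involved are close to $z^2-2$, which expands an explicit metric away from~$0$ by a factor as close to~$2$ as we wish.
This replaces the puzzles and the Geometric Peierls Condition of~\cite{CR17}.
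Second, we let the critical orbit follow one of two periodic orbits during a \emph{single} run for each prescribed sign, and we give the $s$-th run length~$2^{8^s}$.
The distortion accumulated over $s$ runs is then negligible, and each run is so much longer than its past that very rough bounds locate the equilibrium state.

\subsection{Organization}
Elementary facts about perturbations of $z^2-2$ are collected in~\S\ref{s:prelim}.
In~\S\ref{s:main} we state Theorems~\ref{t:A} and~\ref{t:B}, compare them with those of~\cite{CR19}, and deduce the two theorems above.
In~\S\ref{s:pressure} we compare a first return map with the postcritical series.
The itineraries are chosen in~\S\ref{s:proofs}, where the proofs are completed.

\subsection{Notes and references}
The mechanism is that of Coronel and Rivera-Letelier: the Cantor set of~\S\ref{ss:cantor}, its three periodic orbits, and the use of two orbits with equal exponents all come from~\cite{CR13,CR17,CR19}.
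Their example is also an explicit deformation of the quadratic family.
Controlling the pressure by a postcritical series goes back to Makarov and Smirnov~\cite{MS03}.
The splitting of a return into a bound and a free period is due to Benedicks and Carleson~\cite{BC85}, and the metric in Lemma~\ref{l:expansion} is a smoothing of the classical one of Ulam and von Neumann.
Lemma~\ref{l:nice} is the construction of nice sets of Rivera-Letelier~\cite{Riv07}, as adapted by Dobbs~\cite{Dob11}.
Proposition~\ref{p:equilibria} follows the inducing method of Przytycki and Rivera-Letelier~\cite{PR11}; we include its proof because their results are stated for rational maps.

No result of these papers is assumed.
Besides textbook complex analysis, complex dynamics, and ergodic theory, we only use the theorem on Gibbs measures for countable full shifts stated in~\S\ref{ss:equilibria}.

\section{Preliminaries}
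\label{s:prelim}
Put $T(z)\=z^2-2$, so that $T(2\cos x)=2\cos 2x$.
The letter~$C$ and the symbols $\asymp$ and~$O$ involve absolute constants, unless a subscript shows a dependence.
The number $\varepsilon>0$ below is small.
It is decreased finitely many times, and its final value is the~$\varepsilon_0$ of Theorem~\ref{t:A}.

\subsection{Perturbations of the Chebyshev polynomial}
\begin{defi}
A quadratic-like map $f\colon U\to U'$ with critical point~$0$ is \emph{$\varepsilon$-Chebyshev}, if $K(f)\subset B(0,3)\subset U$ and $|f-T|\le\varepsilon$ on~$B(0,3)$.
A \emph{real axis} for~$f$ is a curve~$h(\R)$, where $h$ is a homeomorphism of~$\C$ such that $h(0)=0$, $|h-\operatorname{id}|\le\varepsilon$, and $h^{-1}\circ f\circ h$ maps $[-5/2,5/2]$ into~$\R$.
\end{defi}

For a real map we take $h=\operatorname{id}$; other choices only serve to cover the non-real maps of~\cite{CR19}.
When $f$ has a real axis we call its points \emph{real}, and order them by means of~$h$.
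Being locally injective away from~$0$, the map $h^{-1}\circ f\circ h$ decreases on $[-5/2,0]$ and increases on $[0,5/2]$.
Since $f$ has degree~$2$, every real point between $f(0)$ and~$h(4)$ has only real preimages.

Let $f$ be $\varepsilon$-Chebyshev.
Since $|f(z)|>|z|$ for $2.1<|z|<3$, we have $K(f)\subset\oB(0,2.1)$.
By Cauchy's estimates, on this disk
\begin{equation}
\label{e:quadratic}
|Df(z)|\le5,\qquad |Df(z)|\asymp|z|,\qquad |f(z)-f(0)|\asymp|z|^2,
\end{equation}
and $f$ is injective on $\oB(z,1/100)$ when $1/5\le|z|\le2.1$.

\subsection{The uniformly expanding Cantor set}
\label{ss:cantor}
Consider the inverse branches $\pm\sqrt{2+z}$ of~$T$ on~$\oB(1,2)$, and the inverse branches
\[ \psi(z)=\mp\sqrt{2-\sqrt{2+\sqrt{2+z}}} \]
of~$T^3$ on~$\overline{\D}$.
We have $|\psi(0)|=0.39\ldots$ and $|D\psi|=\frac18|4-\psi^2|^{1/2}|4-z^2|^{-1/2}<0.15$.
So $f$ and~$f^3$ have nearby inverse branches $\kappa_\pm$ and $\psi_0,\psi_1$, with $\psi_0$ corresponding to the minus sign, such that $f\circ\psi_0=f\circ\psi_1=\kappa_-\circ\kappa_+$ and
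\begin{gather*}
\kappa_+(\oB(1,2))\subset\oB(1,2),\qquad |D\kappa_\pm|\le2/3,\qquad \pm\operatorname{Re}\kappa_\pm\ge0.9,\\
|D\psi_i|\le1/6,\qquad 1/5<|\psi_i|<3/5.
\end{gather*}
If $f$ has a real axis, these branches send real points to real points.

For $\iota$ in $\{0,1\}^{\N_0}$ put $x_f(\iota)\=\lim_{k\to\infty}\psi_{\iota_0}\circ\cdots\circ\psi_{\iota_k}(0)$.
These points are accumulated by repelling periodic points, so they lie in~$J(f)$.
Put
\[ z^0\=x_f(000\cdots),\qquad z^+\=x_f(111\cdots),\qquad z^-\=x_f(1010\cdots). \]
They have periods $3$, $3$, and~$6$.
Denote their orbits by $\cO^0,\cO^+,\cO^-$ and their Lyapunov exponents by $\chi^0,\chi^+,\chi^-$.
For~$T$ the multipliers are $8$, $-8$, and~$-64$, so the three exponents of~$f$ are close to~$\log2$.

\subsection{Expansion and distortion}
In the next two lemmas $a$ is in $(0,1/5]$, and $x$ is a point of~$K(f)$ with $|f^l(x)|\ge a$ for $0\le l<k$.

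\begin{lemm}
\label{l:expansion}
Let $\alpha$ be in $[1.9,2)$, and let $\varepsilon$ be small in terms of $a$ and~$\alpha$.
Then $|Df^k(x)|\ge C_{a,\alpha}^{-1}\alpha^k$.
If $|f^k(x)|\le1$, then $|Df^k(x)|\ge\alpha^k/2$.
\end{lemm}

\begin{proof}
Given $b$ in $(0,1)$, put $\sigma(z)\=(|z^2-4|+b)^{-1/2}$.
Since $T(z)^2-4=z^2(z^2-4)$,
\[ \frac{\sigma(T(z))|DT(z)|}{\sigma(z)}=2\left(\frac{|z^2-4|+b}{|z^2-4|+b|z|^{-2}}\right)^{1/2}. \]
This is at least~$2$ if $|z|\ge1$, and at least $2(1+b/a^2)^{-1/2}$ if $a\le|z|\le1$.
Fix $b$ so that the last number exceeds~$\alpha$.
By continuity, $\sigma(f(z))|Df(z)|\ge\alpha\sigma(z)$ for $a\le|z|\le2.1$.
Thus $|Df^k(x)|\ge\alpha^k\sigma(x)/\sigma(f^k(x))$, which gives both bounds.
\end{proof}

\begin{lemm}
\label{l:distortion}
There is $\varrho_a$ in $(0,1/100)$ such that, for $\varepsilon$ small in terms of~$a$, every $x'$ in~$K(f)$ with $|f^l(x')-f^l(x)|\le\varrho_a$ for $0\le l<k$ satisfies
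\[ |Df^k(x')|\asymp_a|Df^k(x)|\quad\text{and}\quad|f^k(x')-f^k(x)|\asymp_a|Df^k(x)|\,|x'-x|. \]
\end{lemm}

\begin{proof}
Put $d_l\=|f^l(x')-f^l(x)|$.
Both $d_{l+1}/d_l$ and $|Df(f^l(x'))|$ are of the form $|Df(f^l(x))|(1+O_a(d_l))$.
Choose $\varrho_a$ so that the last factor is at least~$0.9$.
Lemma~\ref{l:expansion} with $\alpha=1.9$ gives $d_l\le C_a1.7^{l-k}d_k$, so $\sum_{l<k}d_l=O_a(1)$.
The products of these factors are therefore bounded away from $0$ and~$\infty$.
\end{proof}

\subsection{Parameters}
Put $c_j\=f^j(0)$ and $D_j\=|Df^{j-1}(c_1)|$.
For $n\ge2$, we say that $f$ has \emph{itinerary~$(n,\iota)$} if
\[ c_1=\kappa_-\circ\kappa_+^{n-1}(x_f(\iota)). \]
Suppose this holds.
Then $c_{n+1}=x_f(\iota)$, the point~$0$ is in~$J(f)$, and $|c_j|>1/5$ for all $j\ge1$.
Since $T^j(0)=\pm2$, the integer~$n$ is as large as we wish when $\varepsilon$ is small.
For $1\le j<n$ we have $\operatorname{Re}c_{j+1}\ge0.9$, hence $|Df(c_j)|\ge3$.
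As $|Df(c_n)|\ge1$, we get
\begin{equation}
\label{e:passage}
D_j\ge3^{j-2}\quad\text{for }1\le j\le n+1.
\end{equation}
If $f$ has a real axis, let $I(f)$ be the real arc from $c_1$ to~$c_2$.
We have $c_3\le c_2$, for otherwise $c_2,c_3,\ldots$ would increase and never reach~$x_f(\iota)$.
So $f(I(f))=I(f)$.

Let $\beta(f)$ be the fixed point of~$\kappa_+$, and put $\widetilde\beta(f)\=\kappa_-(\beta(f))$.

\begin{lemm}
\label{l:parameters}
Let $(f_\lambda)$ be a holomorphic family of $\varepsilon$-Chebyshev maps such that $f_\lambda(0)-\widetilde\beta(f_\lambda)$ has a simple zero at~$\lambda_0$.
For every large~$n$ there is a continuous function $\lambda_n$ on $\{0,1\}^{\N_0}$ such that $f_{\lambda_n(\iota)}$ has itinerary~$(n,\iota)$.
Moreover, $\lambda_n\to\lambda_0$ uniformly.
If $\lambda_0$ is real and $f_\lambda$ is real for real~$\lambda$, then $\lambda_n$ is real.
\end{lemm}

\begin{proof}
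The point $\kappa_-\circ\kappa_+^{n-1}(x_{f_\lambda}(\iota))$ is holomorphic in~$\lambda$, continuous in~$\iota$, and within $C(2/3)^n$ of~$\widetilde\beta(f_\lambda)$.
By Rouch\'e's theorem it equals~$f_\lambda(0)$ for exactly one $\lambda$ near~$\lambda_0$.
Uniqueness gives continuity and the last assertion.
\end{proof}

\section{Main results}
\label{s:main}
\subsection{Statements of main results}
\label{ss:statements}
\begin{defi}
A continuous family $(f_\iota)_{\iota\in\{0,1\}^{\N_0}}$ of $\varepsilon$-Chebyshev maps is \emph{admissible}, if there is~$n$ such that each $f_\iota$ has itinerary~$(n,\iota)$ and satisfies $\chi^0>\chi^+=\chi^-$.
\end{defi}

For a map~$f$ in such a family, put
\[ \chi\=\chi^+,\qquad\theta\=\left|\frac{Df^3(z^0)}{Df^3(z^+)}\right|^{1/2},\qquad t_*\=\frac{\log2}{\log\theta},\qquad u\=1-\frac t{t_*}. \]
Since $\theta$ is close to~$1$, we have $t_*\ge8$.
From now on $X$ is~$J(f)$ or, when $f$ has a real axis, either $J(f)$ or~$I(f)$.
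A probability measure~$\mu$ on~$X$ is \emph{$(t,p)$-conformal}, if $\mu(f(E))=e^p\int_E|Df|^t\dd\mu$ for each Borel set $E\subset X$ on which $f$ is injective.

\begin{theoalph}[Phase transitions]
\label{t:A}
There is $\varepsilon_0>0$ such that, for every admissible family of $\varepsilon_0$-Chebyshev maps, there are $u_*>0$ and a continuous subfamily $(f_\varsigma)_{\varsigma\in\signs}$ whose members have the following properties.
\begin{enumerate}
\item[1.] The map is topologically exact on~$X$, we have $X\subset J(f_\varsigma)$, and $\chicrit(f_\varsigma)=\chi>0$.
\item[2.] For each $t$ in $(0,t_*)$ there is a unique equilibrium state~$\rho_t$ on~$X$. If $0<u\le u_*$, then
\[ \exp(-16u^{-3/2})\le P^X(t)+t\chi/2\le\exp(-u^{-3/2}/10). \]
\item[3.] For $t\ge t_*$ we have $P^X(t)=-t\chi/2$, there is no equilibrium state, and
\begin{equation}
\label{e:poincare}
\sum_{m=0}^\infty\ \sum_{y\in X\cap f_\varsigma^{-m}(0)}e^{mt\chi/2}|Df_\varsigma^m(y)|^{-t}<+\infty.
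\end{equation}
\item[4.] For $t\ge t_*$, a $(t,p)$-conformal measure exists if and only if $p\ge-t\chi/2$. It is then unique, dissipative, and carried by the backward orbit of~$0$.
\end{enumerate}
\end{theoalph}

\begin{theoalph}[Sensitive dependence]
\label{t:B}
In Theorem~\ref{t:A}, the subfamily can be chosen together with a sequence of positive numbers $(\tau_m)_{m\in\N}$, strictly increasing to~$1$, so that the following holds.
For each $\varsigma$ in~$\signs$, all $\whm\ge m\ge1$, and each $t$ in $[t_*\tau_m,t_*\tau_{\whm}]$, the equilibrium state of~$f_\varsigma|_X$ satisfies
\[ \rho_t\left(B\left(\cO^{\varsigma(m)}\cup\cdots\cup\cO^{\varsigma(\whm)},\ \exp(-u^{-3/2}/10)\right)\right)\ge1-\exp(-u^{-3/2}/10). \]
\end{theoalph}

\subsection{Uniform families of quadratic-like maps}
We check that these statements contain Theorems~A and~B of~\cite{CR19}.
This subsection is not used elsewhere.

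Those theorems concern an ``admissible uniform family'' with constants $K_0$ and~$R_0$, where $K_0>1$ may be chosen in terms of~$R_0$.
For every large~$n$ and every $c$ in a set~$\mathcal K_n$, which contains the real parameters near~$-2$ for which $z^2+c$ has an itinerary~$(n,\iota)$, such a family provides a map $f=s_n(c)$.
It depends continuously on~$c$, it satisfies $\chi^0>\chi^+=\chi^-$, and it is conjugate to $z^2+c$ on~$B(0,4)$ by a $K_0$-quasiconformal homeomorphism~$h_f$ of~$\C$.
This homeomorphism fixes~$0$, is holomorphic outside~$\oB(0,R_0)$, and is tangent to the identity at infinity.
By compactness of quasiconformal maps, $h_f\to\operatorname{id}$ uniformly as $K_0\to1$.
Lemma~\ref{l:parameters} applies to $z^2+c$ at $c=-2$, where $c-\widetilde\beta$ has derivative~$2/3$.
So for $K_0$ close to~$1$ and $n$ large, $(s_n(\lambda_n(\iota)))_\iota$ is an admissible family of $\varepsilon_0$-Chebyshev maps with real axes~$h_f(\R)$.
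Our $I(f)$ and~$t_*$ are those of~\cite{CR19}, and $z^0,z^\pm$ are called $p,p^\pm$ there.

Theorem~B of~\cite{CR19} is the case $\varsigma(m)=\cdots=\varsigma(\whm)$ of Theorem~\ref{t:B}, with the larger error $\exp(-\varkappa/(t_*-t))$; we can take $\varkappa=1/2$.
Theorem~A of~\cite{CR19} asks for positive constants $q$, $\xi$, $\Xi>2\xi$, and $\Delta\ge1$ such that for $0<u<1/(400q)$
\[ \tfrac{\log2}3\,2^{-q\left(\sqrt{\frac{\Xi+2\xi}{qu}}+\Delta\right)^3}\le P^X(t)+t\chi/2\le\tfrac{2\log2}3\,2^{-q\left(\sqrt{\frac{\Xi-2\xi}{qu}}-1\right)^3}. \]
Take $q\ge\max\{100,1/u_*\}$, $\xi=q$, $\Xi=2q+1$, and $\Delta=1$.
The left side is then at most $2^{-8qu^{-3/2}}$ and the right side at least $\frac{2\log2}32^{-u^{-3/2}/10}$, so part~2 of Theorem~\ref{t:A} applies.

The one remaining assertion is that, for $t\ge t_*$, the pressure $\lim\frac1\ell\log Z_\ell$ of the first return map to a certain puzzle piece containing~$0$ is negative.
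Here $Z_\ell$ is the sum of $e^{mt\chi/2}\sup|D\phi|^t$ over the inverse branches~$\phi$ of the $\ell$-th return, $m$ being the order of~$\phi$.
These branches are defined on a fixed larger disk, so by Koebe's theorem $\sum_\ell Z_\ell$ is at most a multiple of~\eqref{e:poincare}.
Thus some $Z_\ell$ is less than~$1$, and the assertion follows by submultiplicativity.

\subsection{Proof of the Sensitive Dependence at Positive Temperature assuming Theorems~\ref{t:A} and~\ref{t:B}}
Let $\cO$ be the union of the orbits $\cO^0,\cO^+,\cO^-$ of~$T$.
By Hermite interpolation there are real polynomials $g_1$ and~$g_2$ that vanish on $\cO\cup\{\pm2\}$, whose derivatives vanish on $\cO\cup\{0\}$ except that $Dg_2(z^0)=DT(z^0)$, and such that $g_1(0)=1$ and $g_2(0)=0$.
Fix a small $\eta>0$, and for $\lambda$ in $\Lambda_0\=B(0,\eta)$ put
\[ f_\lambda\=T+\lambda g_1+\eta g_2. \]
Restricted to $\{z\in B(0,5):|f_\lambda(z)|<14\}$, this is an $\varepsilon_0$-Chebyshev map.
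Its three periodic orbits are those of~$T$, with multipliers $8(1+\eta)$, $-8$, and~$-64$.
So $\chi^0>\chi^+=\chi^-$, and $t_*$ does not depend on~$\lambda$.
Furthermore $\widetilde\beta(f_\lambda)=-2$ and $f_\lambda(0)=-2+\lambda$.
Lemma~\ref{l:parameters} thus gives an admissible family of real maps.
Let $\lambda(\varsigma)$ be the parameter of~$f_\varsigma$, and let $\Lambda$ be the compact set of these parameters.

Let $\varsigma_0$, $(\delta_\ell)_{\ell\in\N}$, and an integer~$k_0$ be given.
Choose $\ell_1<\ell_2<\cdots$ and integers~$m_k$ such that $m_1>k_0$, $m_{k+1}\ge m_k+2$, and $\tau_{m_k}\le\delta_{\ell_k}\le\tau_{m_k+1}$.
Let $\varsigma$ agree with~$\varsigma_0$ up to~$k_0$, and let $\varsigma(m_k)=\varsigma(m_k+1)$ be the sign of~$(-1)^k$.
By Theorem~\ref{t:B}, the measures $\rho_{t_*\delta_{\ell_k}}$ concentrate on~$\cO^+$ for even~$k$ and on~$\cO^-$ for odd~$k$, so they diverge.
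Since $\lambda(\varsigma)\to\lambda(\varsigma_0)$ as $k_0\to\infty$, the proof is complete.

The High-Order Phase Transitions Theorem follows from Theorem~\ref{t:A}, with $A^-=3\sqrt{t_*}$, $A^+=\sqrt{t_*}/2$, and $B^\pm=1$.
\qed

\begin{rema}[Robustness]
\label{r:robust}
Let $g_3$ be chosen like~$g_2$, with $z^-$ in the role of~$z^0$.
Consider a holomorphic family, defined for $|\lambda|,|\lambda'|<\eta$ and $|z|<5$, that is sufficiently close to $f_\lambda+\lambda'g_3$, and translate its critical point to~$0$.
For the unperturbed family the equation $Df^6(z^-)=-Df^3(z^+)^2$ cuts out the line $\lambda'=0$ transversally, so for the perturbed one it defines a nearby holomorphic curve.
Along this curve $\chi^0>\chi^+=\chi^-$, and $f(0)-\widetilde\beta(f)$ has a simple zero.
So the argument above applies for $X=J(f)$, and also for $X=I(f)$ if the family is real.
The only change is that $t_*$ now varies continuously with~$\varsigma$.
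\end{rema}

\section{Estimating the geometric pressure function}
\label{s:pressure}
In this section $f$ belongs to an admissible family.
The disk $B_0\=B(0,1/5)$ contains none of the points $c_1,c_2,\ldots$, so every inverse branch of every iterate of~$f$ is defined and univalent on~$B_0$.
We call these maps \emph{branches}.

Fix $r$ in $(0,1/1280]$ such that every univalent map on~$B_0$ has distortion at most~$2$ on~$\oB(0,2r)$.
One more condition on~$r$, involving only absolute constants, is imposed in~\eqref{e:r}.
Choose $M$ such that every point of $\oB(0,2.1)$ has a preimage by~$T^M$ in $B(0,r/2)$.
Put
\[ \nu\=(2^M-1)^{1/M}\quad\text{and}\quad\gamma\=\tfrac13\log(2/\nu)>0, \]
and choose $\alpha$ in $[1.9,2)$ with $4\log(2/\alpha)\le\gamma$.
We take $\varepsilon$ small in terms of all these constants.
In particular, Lemmas~\ref{l:expansion} and~\ref{l:distortion} hold for $a=r$ and $a=1/5$, every point of~$K(f)$ has a preimage by~$f^M$ in~$B(0,r)$, and $e^\chi\le2.05$.
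Putting $Q(t)\=\log\nu-t\log\alpha$, we then have
\begin{equation}
\label{e:Q}
\exp(Q(t)+t\chi/2)\le2(\sqrt{2.05}/1.9)^t\le2/3\quad\text{for }t\ge4.
\end{equation}

\subsection{Inducing scheme}
\begin{lemm}
\label{l:nice}
There is an open set~$V$ with $B(0,r)\subset V\subset B(0,3r/2)$ such that, for each branch~$\phi$ of positive order, $\phi(V)$ is either contained in~$V$ or disjoint from~$V$.
In the first case $|D\phi|\le1/8$ on~$\oB(0,2r)$.
\end{lemm}

\begin{proof}
Such a branch omits~$0$.
So, if $x$ and~$\phi(x)$ are both in~$B(0,2r)$, Koebe's one-quarter theorem gives $|D\phi(x)|\le40|\phi(x)|\le1/16$.
Then $|D\phi|\le1/8$ on $\oB(0,2r)$, and $\phi(B(0,2r))$ has diameter at most~$r/2$.

Let $V_k$ be the component of $\bigcup_{m=0}^kf^{-m}(B(0,r))$ containing~$0$.
We show by induction that $V_k\subset B(0,3r/2)$.
The set $V_k$ is the union of $B(0,r)$ and the components~$E$ of $\bigcup_{m=1}^kf^{-m}(B(0,r))$ that meet it.
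Given~$E$, let $m\ge1$ be least such that $f^m(E)$ meets~$B(0,r)$.
Then $f^m(E)\subset V_{k-m}\subset B(0,2r)$, so $E\subset\phi(B(0,2r))$ for a branch~$\phi$ of order~$m$.
Hence $E$ has diameter at most~$r/2$, which completes the induction.

The set $V\=\bigcup_kV_k$ is a component of $\bigcup_{m\ge0}f^{-m}(B(0,r))$, and $\phi(V)$ is a connected subset of this union. The lemma follows.
\end{proof}

Each point of $K(f)$ has at most $2^M-1$ preimages by~$f^M$ outside~$V$, and $(2/\nu)^M\le2$.
So for $z$ in~$K(f)$ and $i\ge0$,
\begin{equation}
\label{e:count}
\#\{x\in f^{-i}(z):x,f(x),\ldots,f^{i-1}(x)\notin V\}\le2\nu^i.
\end{equation}
If $z$ is in~$V$, then by Lemma~\ref{l:expansion} each of these points satisfies $|Df^i(x)|\ge\alpha^i/2$.

A branch $\phi$ of order~$m$ that sends one point~$x$ of $X\cap\oB(0,2r)$ into~$X$ sends all of this set into~$X$.
For $J(f)$ this is complete invariance.
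For~$I(f)$, consider the maximal subarc containing~$\phi(x)$ on which $f^m$ is injective.
The end points of its image are among the~$c_j$, so this image contains $h([-1/10,1/10])$, and on this last arc $\phi$ is the inverse of the restriction of~$f^m$.

Let $\cR$ be the set of points $y$ of $V\cap X$ that return to~$V$, and do so for the first time at the point~$0$.
Denote by $R(y)$ the return time, and by $\phi_y$ the branch of order~$R(y)$ with $\phi_y(0)=y$.
By Lemma~\ref{l:nice} and the previous paragraph, the domain of the first return map to $V\cap X$ is the disjoint union of the sets $\phi_y(V\cap X)$, and on each of them this map is~$\phi_y^{-1}$.

For a word $\omega=y_1\cdots y_\ell$ in the alphabet~$\cR$, put $\phi_\omega\=\phi_{y_1}\circ\cdots\circ\phi_{y_\ell}$ and $R(\omega)\=\sum_kR(y_k)$.
Given $t>0$ and $p$ in~$\R$, put
\[ w(\omega)\=e^{-pR(\omega)}|D\phi_\omega(0)|^t,\qquad Z_\ell\=\sum_{\omega\in\cR^\ell}w(\omega),\qquad\sP(t,p)\=\lim_{\ell\to\infty}\frac1\ell\log Z_\ell. \]
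The distortion bound gives $2^{-t}Z_kZ_\ell\le Z_{k+\ell}\le2^tZ_kZ_\ell$.
So the limit exists, possibly equal to~$+\infty$, and
\begin{equation}
\label{e:Z}
2^{-t}Z_\ell\le\exp(\ell\sP(t,p))\le2^tZ_\ell.
\end{equation}

\subsection{Controlling the return map via the postcritical series}
\begin{prop}
\label{p:returns}
Put $\varrho\=\varrho_{1/5}$. For $y$ in~$\cR$, let $j(y)$ be the least $j\ge1$ with $|f^j(y)-c_j|>\varrho$, and put $i(y)\=R(y)-j(y)$.
\begin{enumerate}
\item[1.] We have $i(y)\ge0$ and $j(y)\ge j_0$, where $j_0$ depends only on~$r$ and tends to~$\infty$ as $r\to0$.
At most $4\nu^i$ points of~$\cR$ have $j(y)=j$ and $i(y)=i$, and each of them satisfies $|Df^{R(y)}(y)|\ge C^{-1}D_j^{1/2}\alpha^i$.
\item[2.] For each $j$ in $n+1+3\N_0$ there is $y_j$ in $\cR\cap B(0,r/2)$ with $R(y_j)=j+2$ and $|Df^{j+2}(y_j)|\asymp D_j^{1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
\partn{1} Since $f^{R(y)}(y)=0$ and $|c_{R(y)}|>1/5$, we have $j\=j(y)\le R(y)$.
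By~\eqref{e:quadratic} and Lemma~\ref{l:distortion}, applied to $c_1$ and~$f(y)$,
\[ 1\asymp|f^j(y)-c_j|\asymp D_j|y|^2\quad\text{and}\quad|Df^j(y)|\asymp D_j|y|\asymp D_j^{1/2}. \]
As $|y|<2r$ and $D_j\le5^j$, the first estimate gives~$j_0$.
The point $f^j(y)$ is one of those counted in~\eqref{e:count} with $z=0$, so the remaining $i(y)$ iterates contribute at least $\alpha^{i(y)}/2$ to the derivative.
Finally, $j$ and $f^j(y)$ determine~$f(y)$, because $f$ is injective on each disk $\oB(c_l,\varrho)$.
This leaves two choices for~$y$.

\partn{2} Write $j=n+1+3k$ and $\Psi\=\kappa_-\circ\kappa_+^{n-1}\circ\psi_{\iota_0}\circ\cdots\circ\psi_{\iota_{k-1}}$.
This is a univalent inverse branch of~$f^{j-1}$ on~$\D$, and it sends $c_j$ to~$c_1$.
Let $a$ be one of the two preimages of~$\kappa_-(0)$.
They are close to $\pm\sqrt{2-\sqrt2}=\pm0.76\ldots$, while $|c_j|<3/5$.
If $X=I(f)$, they are real and lie on opposite sides of~$c_j$, and $\Psi$ is monotone between them; we then choose $a$ so that $\Psi(a)$ is to the right of~$c_1$.

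Let $y_j$ be a preimage of~$\Psi(a)$; it is real if $X=I(f)$.
Then $f^{j+2}(y_j)=0$, and the intermediate iterates lie outside~$B_0$.
By Koebe's theorem $|\Psi(a)-c_1|\asymp|D\Psi(a)|\asymp D_j^{-1}$.
So $|y_j|\asymp D_j^{-1/2}$ and $|Df^{j+2}(y_j)|\asymp D_j^{1/2}$.
Since $D_j\ge D_{n+1}\ge3^{n-1}$ and $n$ is large, $y_j$ is in~$B(0,r/2)$, and hence in~$\cR$.
\end{proof}

Put
\[ W_j\=D_j^{-1/2}e^{j\chi/2}\quad\text{and}\quad\delta\=p+t\chi/2. \]
By Proposition~\ref{p:returns} and~\eqref{e:Q}, there is an absolute constant $A\ge1$ such that
\begin{align}
\label{e:upper}
4^t\sum_{j(y)=j,\ i(y)=i}w(y)&\le\tfrac13(2/3)^i(AW_j)^te^{-\delta j}&&\text{for $t\ge4$ and $\delta\ge0$},\\
\label{e:lower}
2^{-t}w(y_j)&\ge(W_j/A)^te^{-\delta(j+2)}&&\text{for $t>0$ and $\delta\in\R$}.
\end{align}
In particular, by~\eqref{e:Z},
\begin{equation}
\label{e:postcritical}
\exp\sP(t,p)\le\sum_{j\ge j_0}(AW_j)^te^{-\delta j}\quad\text{for $t\ge4$ and $\delta\ge0$}.
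\end{equation}
By~\eqref{e:passage} we have $W_j\le3(5/6)^j$ for $j\le n+1$.
Our last condition on~$r$ is $\sum_{j\ge j_0}3A(5/6)^j\le1/16$.
It ensures that
\begin{equation}
\label{e:r}
\sum_{j_0\le j\le n+1}(AW_j)^t\le1/16\quad\text{for }t\ge1.
\end{equation}

The next lemma replaces~\eqref{e:Q} at high temperatures.

\begin{lemm}
\label{l:high}
For $t$ in $(0,4]$ we have $\sP(t,Q(t)+\gamma)>0$.
\end{lemm}

\begin{proof}
By the choice of~$\alpha$, the number $p\=Q(t)+\gamma$ is at most $(1-t)\log2-\gamma$.
Fix a large integer~$d$ with $re^{\gamma d}>1024d$.
The zeros of~$T^d$ are real and simple, at least $r2^d/4$ of them lie in~$(-r,r)$, and at these $|DT^d|<2^{d+1}$.
For small~$\varepsilon$, the map $f^d$ has nearby zeros with the same bound.
If $f$ has a real axis they are real, because the sign changes of~$T^d$ persist.
So these zeros are in~$V\cap X$, and each is $\phi_\omega(0)$ for a word~$\omega$ of length at most~$d$.
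Therefore
\[ Z_1+\cdots+Z_d\ge\tfrac r42^de^{-pd}2^{-t(d+1)}\ge\tfrac r{64}e^{\gamma d}>16d. \]
Thus $Z_\ell>2^t$ for some~$\ell$, and~\eqref{e:Z} concludes the proof.
\end{proof}

\subsection{Equilibrium states}
\label{ss:equilibria}
We use the following theorem, see~\cite[Chapter~2]{MU03} and also~\cite{Sar03}.

\begin{generic}[Gibbs measures on a countable full shift]
Let $\Phi$ be a real function on the full shift over a countable alphabet.
Suppose that its oscillation on cylinders of length $\ell\ge1$ is bounded by a sequence decaying exponentially in~$\ell$, and that $\sum_y\sup_{[y]}e^\Phi$ is finite.
Let $P(\Phi)$ be its pressure and $\mathscr L$ its transfer operator.
Then every invariant probability measure~$\mu$ for which $\Phi$ is integrable satisfies $h_\mu+\int\Phi\dd\mu\le P(\Phi)$.
There is a probability measure~$\widetilde\mu$ with $\mathscr L^*\widetilde\mu=e^{P(\Phi)}\widetilde\mu$, and $e^{-\ell P(\Phi)}\mathscr L^\ell1$ converges uniformly to the density, with respect to~$\widetilde\mu$, of an ergodic invariant probability measure~$\trho$ of full support.
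If $\Phi$ is integrable for~$\trho$, then $\trho$ is the only measure for which equality holds.
\end{generic}

For $\omega=y_1y_2\cdots$ in~$\cR^{\N}$, put $\pi(\omega)\=\lim_\ell\phi_{y_1\cdots y_\ell}(0)\in X$ and
\[ \Phi(\omega)\=-pR(y_1)+t\log|D\phi_{y_1}(\pi(y_2y_3\cdots))|. \]
By Koebe's theorem and the bound $|D\phi_y|\le1/8$, the theorem applies to~$\Phi$ whenever $Z_1$ is finite, and $P(\Phi)=\sP(t,p)$.

\begin{prop}
\label{p:equilibria}
Let $t>0$ and $p>Q(t)$.
\begin{enumerate}
\item[1.] If $\sP(t,p)<0$, then $F_t(\mu)<p$ for every invariant probability measure~$\mu$ on~$X$.
\item[2.] Suppose $\sP(t,p)=0$ and $\sP(t,p')<+\infty$ for some $p'<p$.
Then $P^X(t)=p$, we have $\trho([y])\le4^tw(y)$ for each $y$ in~$\cR$, and the unique equilibrium state is
\begin{equation}
\label{e:spread}
\rho_t=\frac1{\int R(y_1)\dd\trho}\int\sum_{l=0}^{R(y_1)-1}\delta_{f^l(\pi(\omega))}\dd\trho(\omega).
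\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
By the ergodic decomposition it is enough to consider an ergodic measure~$\mu$.

Suppose $\mu(V)=0$.
Then $\mu$ is carried by the compact set $K_V$ of points of~$K(f)$ whose orbit avoids~$V$, and $\int\log|Df|\dd\mu\ge\log\alpha$ by Lemma~\ref{l:expansion}.
By Lemmas~\ref{l:expansion} and~\ref{l:distortion}, the map $f|_{K_V}$ is positively expansive, so $f^M|_{K_V}$ has a finite one-sided generator.
Its entropy is the conditional entropy of this generator given the point~$f^M(x)$.
Since $f^M|_{K_V}$ is at most $(2^M-1)$-to-one, we get $h_\mu(f)\le\log\nu$.
Thus $F_t(\mu)\le Q(t)<p$.

Suppose $\mu(V)>0$.
A point of $V\cap X$ that returns to~$V$ infinitely often is the image by~$\pi$ of its sequence of returns.
So the normalized restriction of~$\mu$ to~$V$ is isomorphic to a shift-invariant measure~$\mu'$.
The return time is integrable by Kac's formula, and so is~$\Phi$, because $5^{-R(y)}\le|D\phi_y|\le1$ on~$V$.
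The formulas of Abramov and Kac give
\begin{equation}
\label{e:abramov}
F_t(\mu)-p=\mu(V)\left(h_{\mu'}+\int\Phi\dd\mu'\right)\le\mu(V)\sP(t,p).
\end{equation}
This proves part~1.

In part~2, the function $\mathscr L^\ell1$ has integral~$1$ for~$\widetilde\mu$, and its values differ by a factor of at most~$2^t$.
So $\trho([y])\le2^t\widetilde\mu([y])\le4^tw(y)$.
By the hypothesis on~$p'$, the return time and~$\Phi$ are integrable for~$\trho$.
The branch associated with the point~$y_{n+1}$ of Proposition~\ref{p:returns} sends $\overline V$ into~$B(0,r)$, and $\trho$-almost every~$\omega$ contains this letter infinitely often.
For such~$\omega$, the point $\pi(\omega)$ is in~$V$ and its sequence of returns is~$\omega$.
Hence~\eqref{e:spread} defines an ergodic measure with $\rho_t'=\trho$.
By~\eqref{e:abramov}, we have $F_t(\mu)\le p$ with equality if and only if $\mu'=\trho$, that is, if and only if $\mu=\rho_t$.
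\end{proof}

\section{Proof of main results}
\label{s:proofs}
Fix an admissible family.
By compactness, $t_*$ is bounded on it by some~$t_{\max}$.

\subsection{The subfamily}
For each positive integer~$s$, put
\[ L_s\=2^{8^s},\qquad N_s\=8^s+2^s,\qquad u_s\=2\cdot4^{-s}. \]
Note that $L_{s+1}=L_s^8$.
Let $s_0$ be an integer that is large in terms of $n$ and~$t_{\max}$, and put $u_*\=u_{s_0+1}$ and $\tau_m\=1-u_{s_0+m}$.

Given $\varsigma$ in~$\signs$, form $\iota(\varsigma)$ by writing, for $s=s_0+1,s_0+2,\ldots$ in turn, a \emph{zero run} $00\cdots0$ followed by a \emph{long run} of length~$L_s$.
The long run is $11\cdots1$ if $\varsigma(s-s_0)=+$, and $1010\cdots10$ if $\varsigma(s-s_0)=-$.
The lengths of the zero runs are such that those preceding the long run of index~$s$ have total length~$N_s$.
Put $f_\varsigma\=f_{\iota(\varsigma)}$; it depends continuously on~$\varsigma$.

From now on $f=f_\varsigma$.
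The critical orbit follows the long run of index~$s$ during the interval of times
\[ G_s\=[b_s,b_s+3L_s),\quad\text{where}\quad b_s\=n+1+3\Big(N_s+\sum_{s_0<s'<s}L_{s'}\Big). \]
As $s_0$ is large, for $s>s_0$ we have $b_s\le4L_{s-1}$ and $3N_{s+2}\le L_{s-1}$.

\begin{lemm}
\label{l:series}
We have $\frac1j\log D_j\to\chi$. For $s>s_0$ and $t$ in $(0,t_*]$, the following hold.
\begin{enumerate}
\item[1.] If $u\le1/8$, then $(AW_j)^t\le L_{s-1}^{-7}$ for every $j\ge b_s$.
\item[2.] If $u\le u_s$, then $\sum_{j_0\le j<b_s}(AW_j)^t\le1/4$.
\item[3.] If $u\ge u_s$, then the sum of $(W_j/A)^t$ over $j$ in $G_s\cap(n+1+3\N_0)$ is at least~$e^6$.
\end{enumerate}
\end{lemm}

\begin{proof}
The branches $\psi_{i_1}\circ\cdots\circ\psi_{i_k}$ are univalent on~$\D$, so they have bounded distortion on $B(0,3/5)$.
Thus, along the first $k$ symbols of a run, the derivative of~$f^{3k}$ on the critical orbit is comparable to that at the corresponding periodic point.
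This is $e^{3k\chi}\theta^{2k}$ for a zero run, and $e^{3k\chi}$ for a long run of either sign, up to a bounded factor.
Let $N(j)$ be the number of symbols of zero runs read by time~$j$.
Then
\begin{equation}
\label{e:W}
W_j\asymp W_{n+1}\theta^{-N(j)}\ \text{ for }n<j<b_{s_0+1},\qquad
W_j=e^{O(s)}W_{n+1}\theta^{-N(j)}\ \text{ for }b_s\le j<b_{s+1}.
\end{equation}
In the second range $N_s\le N(j)\le N_{s+1}$ and $N(j)=N_s$ on~$G_s$.
Since $N_{s+1}/b_s\to0$, we obtain $\frac1j\log W_j\to0$, which is the first assertion.

We have $\theta^t=2^{1-u}$ and $5^{-n}\le W_{n+1}\le3$.
As $s_0$ is large, $(Ae^{O(s)}W_{n+1}^{\pm1})^t\le2^{2^s/8}$ for $t\le t_{\max}$.
So~\eqref{e:W} gives
\begin{align}
\label{e:Wup}
(AW_j)^t&\le L_s^{u-1}\,2^{-\frac34\cdot2^s}&&\text{if $b_s\le j<b_{s+1}$ and $u\le1/8$},\\
\label{e:Wlow}
(W_j/A)^t&\ge L_s^{u-1}\,2^{-\frac98\cdot2^s}&&\text{if }j\in G_s.
\end{align}
Part~1 follows from~\eqref{e:Wup}, because $L_s^{-7/8}=L_{s-1}^{-7}$.
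In part~3 there are $L_s$ terms and $L_s^u\ge2^{2\cdot2^s}$, so by~\eqref{e:Wlow} the sum is at least $2^{\frac78\cdot2^s}$.

In part~2 we have $u\le1/8$ and $t\ge4$.
The terms with $j\le n+1$ contribute at most~$1/16$, by~\eqref{e:r}.
By~\eqref{e:W}, those with $n+1<j<b_{s_0+1}$ contribute at most $3(CA(5/6)^n)^t\sum_{k\ge0}2^{-7k/8}$, which is at most $1/16$ because $n$ is large.
For $s_0<s'<s$ we have $u\le u_{s'+1}$, that is, $L_{s'}^u\le2^{2^{s'}/2}$.
By~\eqref{e:Wup}, the at most $4L_{s'}$ terms with $b_{s'}\le j<b_{s'+1}$ contribute at most $4\cdot2^{-2^{s'}/4}$.
The sum of these bounds over $s'>s_0$ is less than~$1/8$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:A}}
\partn{1} Lemma~\ref{l:series} gives $\chicrit(f)=\chi$, and a quadratic-like map is always topologically exact on its Julia set.
Let $E$ be a nondegenerate subarc of~$I(f)$.
It contains a point that visits~$V$ only finitely often.
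Indeed, if an interior point visits~$V$ infinitely often, then the branches along its orbit produce preimages of~$0$ in~$I(f)$ converging to it.
By Lemmas~\ref{l:expansion} and~\ref{l:distortion}, some iterate of~$E$ therefore has diameter at least~$\varrho_r$.
A fixed iterate of~$T$ maps every subinterval of $[-2,2]$ of length $\varrho_r/2$ onto~$[-2,2]$.
So for small~$\varepsilon$ a further iterate of~$E$ contains $h([-3/2,3/2])$, and two iterates later it equals~$I(f)$.
This proves exactness.
In particular, the preimages of~$0$ are dense in~$I(f)$, so $I(f)\subset J(f)$.

\partn{2} Let $t$ be in $(0,t_*)$, and put $p_\infty\=\max\{Q(t),-t\chi/2\}$.
By Proposition~\ref{p:returns} and $\frac1j\log D_j\to\chi$, the sum $Z_1$ is finite for $p>p_\infty$.
So on $(p_\infty,+\infty)$ the function $\sP(t,\cdot)$ is finite and convex, and it decreases strictly to~$-\infty$.

Take $s>s_0$ with $u\ge u_s$.
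For $j$ in~$G_s$ we have $j+2\le5L_s$.
So \eqref{e:Z}, \eqref{e:lower}, and part~3 of Lemma~\ref{l:series} give $\sP(t,-t\chi/2+1/L_s)>0$.
Together with~\eqref{e:Q} if $t\ge4$, and with Lemma~\ref{l:high} if $t\le4$, this shows that $\sP(t,\cdot)$ is positive somewhere on $(p_\infty,+\infty)$.
It thus has a zero there.
By Proposition~\ref{p:equilibria} this zero is~$P^X(t)$, and there is a unique equilibrium state.
Putting $\delta(t)\=P^X(t)+t\chi/2$, we have also shown that
\begin{equation}
\label{e:deltalow}
\delta(t)>1/L_s\quad\text{whenever $s>s_0$ and $u\ge u_s$}.
\end{equation}

Now suppose $u\le u_*$.
Choose $s>s_0$ with $u_{s+1}\le u\le u_s$, and put $L\=L_{s-1}$.
Then
\begin{equation}
\label{e:L}
u^{-3/2}/40\le\log L\le u^{-3/2}/4.
\end{equation}
By parts~1 and~2 of Lemma~\ref{l:series}, for every $\delta>0$
\begin{equation}
\label{e:Pi}
\sum_{j\ge j_0}(AW_j)^te^{-\delta j}\le1/4+L^{-7}/\delta.
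\end{equation}
This is less than~$1$ for $\delta=L^{-6}$, so \eqref{e:postcritical} gives $\delta(t)<L^{-6}$.
By~\eqref{e:deltalow} we have $\delta(t)>1/L_{s+1}=L^{-64}$.
The desired bounds follow from~\eqref{e:L}.

\partn{3} Part~2 of Lemma~\ref{l:series} with $u=0$ gives $\sum_{j\ge j_0}(AW_j)^t\le1/4$ for $t=t_*$, and hence for all $t\ge t_*$.
For these~$t$ we get $\sP(t,-t\chi/2)<0$ from~\eqref{e:postcritical}.
By~\eqref{e:Q} and Proposition~\ref{p:equilibria}, every invariant measure satisfies $F_t(\mu)<-t\chi/2$.
On the other hand, by Proposition~\ref{p:returns} the fixed points of the branches~$\phi_{y_j}$ are periodic points in~$X$ whose exponents tend to~$\chi/2$.
So $P^X(t)=-t\chi/2$, and the supremum is not attained.

Each preimage of~$0$ in~$X$ first enters~$V$ at~$0$ or at a point~$\phi_\omega(0)$.
By~\eqref{e:count} and~\eqref{e:Q}, the series~\eqref{e:poincare} is at most $2^{t+1}\sum_{i\ge0}(2/3)^i\,(1+\sum_\ell Z_\ell)$, with $p=-t\chi/2$.
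This is finite by~\eqref{e:Z}.

\partn{4} Let $t\ge t_*$ and $p\ge-t\chi/2$.
Give each $y$ in $X\cap f^{-m}(0)$ the mass $e^{-mp}|Df^m(y)|^{-t}$.
By~\eqref{e:poincare} the total mass is finite, and the normalized measure is $(t,p)$-conformal.
It is dissipative, because $0$ is not periodic.

Let $\mu$ be any $(t,p)$-conformal measure.
By Lemma~\ref{l:expansion} and~\eqref{e:count}, for every~$i$ we have $\mu(K_V)\le2C_{r,\alpha}^te^{i(Q(t)-p)}$, so $\mu(K_V)=0$.
The points of $V\cap X$ that return at least $\ell$ times have measure at most $2^tZ_\ell$, which tends to~$0$.
So every point of~$X$ is eventually mapped into a fixed null set.
Away from the critical point, preimages of null sets are null.
Thus $\mu$ is carried by the backward orbit of~$0$, where conformality determines it up to normalization.

Finally, suppose $\mu$ is $(t,p)$-conformal with $\delta=p+t\chi/2<0$.
Images of null sets are null, so $\mu(V)>0$ by exactness.
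By~\eqref{e:lower},
\[ 1\ge\mu(\phi_{y_j}(V\cap X))\ge(W_j/A)^te^{-\delta(j+2)}\mu(V). \]
The right side is unbounded because $\frac1j\log W_j\to0$.
This contradiction completes the proof.
\qed

\subsection{Proof of Theorem~\ref{t:B}}
Let $t$ be in $[t_*\tau_m,t_*\tau_{\whm}]$.
Choose integers $s$ and $s'\in\{s,s+1\}$ in $[s_0+m,s_0+\whm]$ with $u_{s'}\le u\le u_s$.
Put $L\=L_{s-1}$, $\delta\=\delta(t)$, and $\cO\=\cO^{\varsigma(s-s_0)}\cup\cO^{\varsigma(s'-s_0)}$.
In view of~\eqref{e:L}, it is enough to prove
\begin{equation}
\label{e:goal}
\rho_t(X\setminus B(\cO,L^{-4}))\le L^{-4}.
\end{equation}
Regard $R$, $j$, and~$i$ as random variables for~$\trho$, depending on the first letter~$y$ of~$\omega$.
By Proposition~\ref{p:equilibria} and~\eqref{e:upper}, the probability of a pair~$(j,i)$ is at most
\begin{equation}
\label{e:law}
\tfrac13(2/3)^i(AW_j)^te^{-\delta j}.
\end{equation}
In part~1 we bound the denominator of~\eqref{e:spread} from below, and in parts~2 and~3 we bound the time spent far from~$\cO$.

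\partn{1} By~\eqref{e:law} and parts~1 and~2 of Lemma~\ref{l:series}, the probability that $j\le L^6$ is at most $1/4+L^6L^{-7}\le1/2$.
Hence $\int R\dd\trho\ge L^6/2$.

\partn{2} Call a time~$l$ \emph{good} for~$y$, if $l+L<j(y)$ and $[l,l+L]$ is contained in $G_s$ or in~$G_{s'}$.
For such~$l$ and every $x$ in~$\phi_y(V)$,
\[ |f^l(x)-f^l(y)|\le C\,1.9^{-L},\qquad|f^l(y)-c_l|\le C\,1.9^{-L},\qquad\operatorname{dist}(c_l,\cO)\le C\,6^{-L/3}. \]
The first inequality holds because $f^l\circ\phi_y$ is a branch of order greater than~$L$, whose derivative at~$0$ is at most $2\alpha^{-L}$ by Lemma~\ref{l:expansion}.
The second follows from Lemmas~\ref{l:expansion} and~\ref{l:distortion}, since $y$ follows the critical orbit for $L$ more iterates.
The third follows from $|D\psi_i|\le1/6$, since the next $L/3-1$ symbols of the itinerary are those of a point of~$\cO$.
As $L$ is large, $f^l(x)$ is in $B(\cO,L^{-4})$.

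\partn{3} We count the times in $[0,R)$ that are not good.
Suppose first $j<b_{s'+1}$.
At most $4L$ of them precede~$b_s$, at most $L$ lie in the zero runs that follow $G_s$ and~$G_{s'}$, and at most $3L$ are among the last $L$ times of $G_s$, of~$G_{s'}$, or of~$[0,j)$.
The others are among the $i$ times in~$[j,R)$.
So there are at most $8L+i$ in all.
If $j\ge b_{s'+1}$, there are at most $j+i$.

By~\eqref{e:deltalow} we have $1/\delta\le L_{s'}\le L^{64}$.
So \eqref{e:law} and part~1 of Lemma~\ref{l:series} give
\[ \int_{\{j\ge b_{s'+1}\}}j\dd\trho\le L_{s'}^{-7}\sum_{j\ge1}je^{-\delta j}\le L_{s'}^{-7}\delta^{-2}\le1, \]
while \eqref{e:law} and~\eqref{e:Pi} give
\[ \int i\dd\trho\le L+(1+L^{64})\sum_{i>L}i(2/3)^i\le L+1. \]
The expected number of times that are not good is therefore at most~$10L$.
By~\eqref{e:spread} and parts~1 and~2, the left side of~\eqref{e:goal} is at most $20L^{-5}\le L^{-4}$.
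This proves Theorem~\ref{t:B}.
\qed

\end{document}
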